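\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\begin{document}
\title{Spatially modulated instabilities of AdS black holes\\ and the sign of $c-a$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how the complete four-derivative correction to minimal ${\cal N}=2$, $D=5$ gauged supergravity affects the helical modes of the Reissner-Nordstr\"om-AdS black hole. In a suitable field basis these modes obey second order equations with positive kinetic energy. We obtain their near horizon spectrum in closed form, to first order, for planar and spherical horizons of any size. The correction is proportional to $(c-a)/a$, where $a$ and $c$ are the dual central charges. For $c\geq a$ the Breitenlohner-Freedman bound holds in this sector. For a small black hole of radius $r_h$ in an AdS space of radius $1/g$, one harmonic has AdS$_2$ weight $\frac12+\nu$ with $\nu^2\simeq\frac{81}{64}(gr_h)^4+\frac94\frac{c-a}{a}$. Supersymmetry prevents higher orders of a single-scale derivative expansion from competing with these two terms. An arbitrarily small positive value of $(a-c)/a$ therefore makes a range of weakly curved extremal black holes violate the bound.
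\end{abstract}

\tableofcontents

\section{Introduction}

Charged AdS black holes describe strongly coupled field theories at finite density, and an unstable black hole mode with non-zero momentum indicates a spatially modulated phase. Nakamura, Ooguri and Park \cite{NOP} showed that a large enough Chern-Simons term produces such a mode in five dimensions. A helical perturbation of the extremal Reissner-Nordstr\"om (RN) brane then falls below the Breitenlohner-Freedman (BF) bound of the AdS$_2$ throat. They also found that the coupling of minimal gauged supergravity is below the critical value, but by less than $0.4\%$. Small corrections to the action could thus decide whether the instability occurs.

The leading corrections are tied to anomalies. The mixed gauge-gravitational anomaly of the R-current is proportional to $a-c$ and is represented in the bulk by the term $A\wedge R\wedge R$. Liu and Pe\~na-Benitez \cite{LPB} found that this term can lower the critical coupling, and asked what happens when its supersymmetric partners are included. Gurung and Mukhopadhyay \cite{GM} recently found an instability at the supergravity value of the gauge Chern-Simons coupling, keeping only the mixed term among the corrections. For the complete four-derivative action they arrived at fourth order perturbation equations, and left the stability question open because of possible Ostrogradsky modes.

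Our aim is to answer this question for the vector (helicity one) modes considered in these works. Let $\xi=(c-a)/a$. The results are as follows.
\begin{enumerate}
\item After a field redefinition, these modes obey second order equations on the whole black hole, with positive kinetic energy wherever the corrections are small.
\item To first order, their AdS$_2$ masses are the roots of the quadratic equation \eqref{main}, for every horizon size and every harmonic. For $c\ge a$ the roots obey the BF bound. For $a>c$ the first order formula gives a violation on the brane once $|\xi|>1.5\times10^{-3}$, and on a black hole of AdS size once $|\xi|>2.3\times10^{-4}$.
\item Small spherical black holes have no such threshold. One harmonic has weight $\frac12+\nu$, where
\be\label{intro}
\nu^2=\frac{81}{64}u^2+\frac94\,\xi+O\!\left(u^3+|\xi|u+\frac{\xi^2}{u}\right),\qquad u=g^2r_h^2 .
\ee
The error includes all higher orders of the derivative expansion, under the assumptions stated in Section \ref{sec:higher}. For small $\xi\neq0$, the bound is violated in this sector within the range of the effective theory if and only if $a>c$.
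\end{enumerate}
For the four-derivative action we also prove that a violation of the bound gives an exponentially growing mode of the full black hole at low temperature.

Several other works are related to ours. The closest is that of Takeuchi \cite{Takeuchi}, who studied the planar throat with an earlier form of the four-derivative couplings and a positive curvature-squared coefficient, and found no violation numerically. This agrees with our conclusion for the brane with $c>a$. The action goes back to \cite{HOT,CHLS}, and we use the form reached in \cite{BHR,LS,CRT}. The idea that small corrections matter when a near horizon exponent takes a borderline value appears in \cite{HKRS,CdRT}, where the borderline concerns the regularity of the horizon. The saturation of the BF bound on AdS$_2\times S^3$ in the ungauged theory was noticed in \cite{NOP}, and the spectrum on that background was arranged into short multiplets in \cite{FK}. The passage from the throat to the full solution follows the ideas of \cite{FLMV,DR,HI}.

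Section \ref{sec:setup} introduces the theory and the perturbations. Section \ref{sec:nh} derives the near horizon spectrum, and Section \ref{sec:normal} treats the full black hole. Section \ref{sec:higher} controls the terms with more than four derivatives. Section \ref{sec:dual} translates the result to the field theory and Section \ref{sec:concl} concludes. The quadratic action is derived in the Appendix.

\section{Charged black hole and its perturbations}\label{sec:setup}

We use the mostly plus signature and write $F^2=F_{\mu\nu}F^{\mu\nu}$ and $F^4=F_{\mu\nu}F^{\nu\rho}F_{\rho\sigma}F^{\sigma\mu}$. The Gauss-Bonnet density is ${\cal X}$, the Weyl tensor is $C_{\mu\nu\rho\sigma}$, and
\be
\Omega_F=\epsilon^{\mu\nu\rho\sigma\tau}A_\mu F_{\nu\rho}F_{\sigma\tau},\qquad
\Omega_R=\epsilon^{\mu\nu\rho\sigma\tau}A_\mu R_{\nu\rho\alpha\beta}R_{\sigma\tau}{}^{\alpha\beta}.
\ee
To first order in the four-derivative coupling $\lambda$, the bosonic Lagrangian and the central charges are
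\be\label{CRT}
\begin{split}
16\pi G_N{\cal L}={}&R+12g_0^2-\frac{1+4\lambda g^2}{4}F^2+\frac{1-12\lambda g^2}{12\sqrt3}\Omega_F\\
&+\lambda\Big({\cal X}-\frac12C_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}+\frac18F^4+\frac{\Omega_R}{2\sqrt3}\Big),
\end{split}
\ee
\be\label{dict}
g_0^2=g^2(1-10\lambda g^2),\qquad a=\frac{\pi}{8G_Ng^3},\qquad \xi=\frac{c-a}{a}=8\lambda g^2 .
\ee
These are equations (2.1), (2.2) and (2.13) of \cite{CRT}, with the orientation reversed and their second coupling absorbed in $G_N$.

It is useful to trade the Weyl coupling for Horndeski's combination \cite{Horndeski},
\be
{\cal H}=R_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}-4R_{\mu\nu}F^{\mu\rho}F^\nu{}_\rho+RF^2 .
\ee
A redefinition of the metric of order $\lambda$ allows us to set $R_{\mu\nu}=-4g^2g_{\mu\nu}+\frac12F_{\mu\rho}F_\nu{}^\rho-\frac1{12}g_{\mu\nu}F^2$ inside the correction terms. It does not change the AdS$_2$ weights. It gives
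\be
C_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}={\cal H}+\frac83R_{\mu\nu}F^{\mu\rho}F^\nu{}_\rho-\frac56RF^2
\ \longrightarrow\ {\cal H}+6g^2F^2+\frac43F^4-\frac7{24}(F^2)^2 .
\ee
After rescaling $A\to(1-8\lambda g^2)A$ we obtain
\be\label{action}
16\pi G_N{\cal L}=R+12g_0^2-\frac14F^2+\frac\alpha6\Omega_F+\lambda{\cal X}+\beta{\cal H}+\gamma_1(F^2)^2+\gamma_2F^4+\eta\,\Omega_R ,
\ee
\be\label{susy}
\alpha=\frac{1-36\lambda g^2}{2\sqrt3},\qquad \beta=-\frac\lambda2,\qquad \gamma_1=\frac{7\lambda}{48},\qquad \gamma_2=-\frac{13\lambda}{24},\qquad \eta=\frac{\lambda}{2\sqrt3}.
\ee
We keep the couplings general for now, and put $\gamma=4\gamma_1+2\gamma_2$. In supergravity $\gamma=-\lambda/2$.

The corrected RN black hole \cite{CHLS} has the form
\be
ds^2=g_{mn}dx^mdx^n+r^2\bar e^i\bar e^i,\qquad g_{mn}dx^mdx^n=-N^2dt^2+d\rho^2,\qquad F=E\,e^0\wedge e^1 .
\ee
Here $e^0=Ndt$, $e^1=d\rho$, and $N$, $r$, $E$ depend on $\rho$. The $\bar e^i$ are an orthonormal frame on $\mathbb R^3$ ($K=0$) or on the unit $S^3$ ($K=1$). We denote the Gauss curvature of $g_{mn}$ by $-\sigma$ and define
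\be
\psi=\frac{K-(\nabla r)^2}{r^2},\qquad \chi_{mn}=\frac{\nabla_m\nabla_nr}{r},\qquad \chi=\chi^m{}_m,\qquad \tilde\chi_{mn}=\chi g_{mn}-\chi_{mn}.
\ee

Let $V=V_i\bar e^i$ be a real vector harmonic with $*_3dV=kV$, normalised to have spatial average $\langle V_iV_i\rangle=1$. For $K=0$ it is the helix $\cos(kx)\,dy-\sin(kx)\,dz$. For $K=1$ the eigenvalue $k$ is an integer with $|k|\ge2$. We take $E>0$, allow both signs of $k$, and assume
\be
\kappa\equiv k^2-4K>0 ,
\ee
which leaves out only the Killing vectors. The general perturbation in this harmonic, after removing $\delta g_{ij}$ by a diffeomorphism, is
\be\label{ansatz}
\bar e^i\to\bar e^i+B\,V^i,\qquad A\to A+\phi\,V ,
\ee
where $B=B_mdx^m$ and $\phi$ depend on $t$ and $\rho$. It decouples from the other harmonics by symmetry.

Write $dB=H\,e^0\wedge e^1$. The Appendix shows that the quadratic action is proportional to $\int N\,dt\,d\rho\,L_2$, where
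\be\label{L2}
L_2=\frac12ZH^2-\frac\kappa2U^{mn}B_mB_n-\frac12G^{mn}\partial_m\phi\,\partial_n\phi-\frac12M\phi^2+HJ-W(d\phi\wedge B)_{01}
\ee
and
\be\label{coef}
\begin{aligned}
Z&=r^5\left(1+4\lambda\psi-4\eta Ek/r\right),\\
U^{mn}&=r^3\left[(1+2\beta E^2-4\eta Ek/r)g^{mn}-4\lambda\tilde\chi^{mn}\right],\\
G^{mn}&=r\left[(1-8\beta\psi+4\gamma E^2)g^{mn}+16\beta\tilde\chi^{mn}\right],\\
M&=(k^2/r)\left[1+8\beta(\sigma+\chi)+16\gamma_1E^2\right]-4\alpha Ek,\\
J&=\left[4\beta k^2rE+8\eta kr^2(\sigma-\chi-\psi)\right]\phi-8\beta r^2E\,\nabla r\cdot\nabla\phi,\\
W&=r^3E(1-24\beta\psi+4\gamma E^2)-4\beta\kappa rE .
\end{aligned}
\ee
These expressions are exact in the couplings of \eqref{action}.

In the static frame put $U^{mn}={\rm diag}(-U_0,U_1)$ and $G^{mn}={\rm diag}(-G_0,G_1)$. We introduce an auxiliary scalar $\Pi$ by replacing $\frac12ZH^2+HJ$ with $\Pi H-(\Pi-J)^2/2Z$. After an integration by parts $B$ appears algebraically, and its equations give
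\be
B_0=-\frac{(d\Pi+Wd\phi)_1}{\kappa U_0},\qquad B_1=-\frac{(d\Pi+Wd\phi)_0}{\kappa U_1}.
\ee
The action for $\Phi=(\Pi,\phi)$ becomes $\frac12\int dt\,({\cal T}[\dot\Phi]-{\cal V}[\Phi])$, with
\be\label{TV}
\begin{aligned}
{\cal T}[\Phi]&=\int\frac{d\rho}{N}\left[\frac{(\Pi+W\phi)^2}{\kappa U_1}+G_0\phi^2\right],\\
{\cal V}[\Phi]&=\int N d\rho\left[\frac{(\Pi'+W\phi')^2}{\kappa U_0}+G_1\phi'^2+\frac{(\Pi-J)^2}{Z}+M\phi^2\right].
\end{aligned}
\ee
When the corrections in \eqref{coef} are small, $Z$, $U_{0,1}$ and $G_{0,1}$ are positive. There are then two propagating fields with positive kinetic energy, as in the two-derivative theory. No Ostrogradsky mode appears in this sector.

\section{Near horizon analysis}\label{sec:nh}

The extremal throat is AdS$_2\times\mathbb R^3$ or AdS$_2\times S^3$, with constant $r=r_h$, $\sigma$ and $E$. We set $r_h=1$ in this section. The Chern-Simons terms do not affect the background, and the other terms of \eqref{action} evaluate to
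\be
f=-2\sigma+6K+12g_0^2+\tfrac12E^2-24\lambda\sigma K-12\beta KE^2+\gamma E^4 .
\ee
Varying the sizes of the two factors at fixed gauge potential \cite{Sen} gives $f=\sigma\partial_\sigma f+E\partial_Ef$ and $3f=2K\partial_Kf$. These are equivalent to
\be\label{bg}
\tfrac12E^2=6K+12g_0^2+12\beta KE^2-3\gamma E^4,\qquad (1+4\lambda K)\sigma=2K+8g_0^2+\tfrac16E^2 .
\ee

In the throat the coefficients \eqref{coef} are constant, with $U_0=U_1\equiv U$ and $G_0=G_1\equiv G$. Moreover $J+W\phi=Y\phi$, where
\be
Y=EG+8\eta k(\sigma-K).
\ee
With $\Psi=\Pi+W\phi$ and $H=(\Psi-Y\phi)/Z$, the equations following from \eqref{TV} are
\be
\Box\Psi=\kappa UH,\qquad G\,\Box\phi=M\phi-YH .
\ee
The AdS$_2$ masses are therefore the roots of
\be\label{det}
(Zm^2-\kappa U)(Gm^2-M)-Y^2m^2=0 .
\ee
A mode has weight $\frac12+\nu$ with $\nu^2=\frac14+m^2/\sigma$, and the BF bound is $\nu^2\ge0$.

When only $\alpha$ is non-zero, \eqref{det} is equation (3.17) of \cite{NOP}, with $k\to-k$. When only $\alpha$ and $\eta$ are non-zero and $K=0$, it is the characteristic equation of the mass matrix of \cite{LPB,GM}. The two couplings in that matrix are our $\alpha/2$ and $-\eta$, so its destabilising sign corresponds to $a>c$.

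We now insert the supergravity values \eqref{susy} and work to first order in $\lambda$. Define
\be
s^2=K+2g_0^2,\qquad b=\tfrac12(3s^2-K),\qquad\text{so that}\qquad \xi=4\lambda(s^2-K).
\ee
The solution of \eqref{bg} is $E^2=12s^2(1+24\lambda b)$ and $\sigma=4b(1+8\lambda b)$. The coefficients become
\be
\begin{gathered}
Z=1+4\lambda(K-sk),\qquad U=1-4\lambda(3s^2+sk),\qquad G=1+4\lambda(K-6s^2),\\
M=k^2(1+4\lambda s^2+8\lambda K)-4sk(1+12\lambda K),\qquad Y=E\Big[G+\frac{2\lambda k}{s}(2s^2-K)\Big].
\end{gathered}
\ee
Put $x=4b\,m^2/\sigma$, so that $\nu^2=(x+b)/4b$. Equation \eqref{det} takes the form $(x-\hat p)(x-\hat q)-\hat yx=0$, with
\be
\begin{aligned}
\hat p&=\kappa(1-24\lambda s^2),\\
\hat q&=k^2(1+16\lambda s^2+8\lambda K)-4sk(1+12\lambda s^2+12\lambda K),\\
\hat y&=12s^2(1-8\lambda K)+96\lambda skb .
\end{aligned}
\ee
The sum and the product of the roots are
\be
\begin{aligned}
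\hat p+\hat q+\hat y&=\kappa+k^2-4sk+12s^2+8\lambda(s^2-K)\,k(12s-k),\\
\hat p\,\hat q&=\kappa\left[k^2-4sk+8\lambda(s^2-K)\,k(6s-k)\right].
\end{aligned}
\ee
In both, $\lambda$ occurs only through $\xi$. The corrected spectrum is thus given by
\be\label{main}
\boxed{\;(x-\kappa)(x-q)=y\,x,\qquad q=k^2-4sk+2\xi k(6s-k),\qquad y=12s(s+\xi k).\;}
\ee

The ungauged limit provides a check. There $s=K=1$ and $\xi=0$ for any $\lambda$, and the roots keep their two-derivative values $k(k+2)$ and $(k-2)(k-4)$. This is what the short multiplets of \cite{FK} lead one to expect. The cancellation holds for every $k$ and involves all five four-derivative terms, including the sign of $\Omega_R$. The mixed term alone would shift the sum of the roots by $96\lambda skb$, which does not vanish in this limit.

We now compare the roots $x_\pm$ with the bound $x\geq-b$. We take $|\xi|\le\frac13$ and $|\xi k|<s$, which includes the perturbative range. The polynomial $(x-\kappa)(x-q)-yx$ is then negative at $x=\kappa$, so the roots are real and $x_+>\kappa>0$. The bound is violated precisely when
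\be\label{P}
P\equiv(x_-+b)(x_++b)=(b+\kappa)(b+q)+yb
\ee
is negative. Expanding, and using $2b=3s^2-K$, one finds $P=P_0+\xi P_1$ with
\be\label{P01}
\begin{aligned}
P_0&=\left[k^2-2sk-\tfrac32(s^2+K)\right]^2+2(s^2-K)(k-3s)^2,\\
P_1&=2k\left[(6s-k)(b+\kappa)+6sb\right].
\end{aligned}
\ee
There are three cases.

\begin{itemize}
\item {\bf Equal central charges.} Since $s^2-K=2g_0^2$, both terms of $P_0$ are non-negative. For $g\neq0$ the second vanishes only at $k=3s$, where the first equals $\frac94(s^2-K)^2$. Hence $P_0>0$. In particular, the supergravity brane lies strictly above the bound, as found in \cite{NOP}. The saturation reported in \cite{GM} is only approximate.

\item {\bf The case $c>a$.} For $0<k\le6s$ we have $P_1>0$, so $P>P_0>0$. For $k<0$ or $k>6s$ we have $q=k[(1-2\xi)k-4(1-3\xi)s]>0$, so every factor on the right of \eqref{P} is positive. The bound holds for all horizon sizes and harmonics.

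\item {\bf The case $a>c$.} The bound is violated for $0<k\le 6s$ whenever $|\xi|>P_0/P_1$. For the brane at $k=8s/3$,
\be
P=s^4\left(\frac{97}{324}+\frac{16288}{81}\,\xi\right),
\ee
which is negative for $|\xi|>1.5\times10^{-3}$. For the sphere with $g_0r_h=1/\sqrt2$ and $k=4$,
\be
P=\frac{1313}{4}-232\sqrt2+(816\sqrt2-464)\,\xi ,
\ee
which is negative for $|\xi|>2.3\times10^{-4}$.
\end{itemize}

The last two thresholds are small but fixed numbers, so they will receive some correction at the next order in $\xi$. The harmonic $k=3$ on the sphere behaves differently. For it
\be
P_0=\tfrac94(s-1)^2(9s^2+10s+17),
\ee
which has a \emph{double} zero in the ungauged limit. Restoring $r_h$ and setting $u=g^2r_h^2$, we have $s\simeq1+u$ for a small black hole. Then $P_0\simeq81u^2$, $P_1\simeq144$, $b\simeq1$ and $x_++b\simeq16$, so that
\be\label{small}
\nu^2=\frac{P}{4b(x_++b)}=\frac{81}{64}u^2+\frac94\,\xi+O(u^3+|\xi|u)
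\ee
to first order in $\lambda$. For any $a>c$ this becomes negative when $u$ is of order $|\xi|^{1/2}$. We show in Section \ref{sec:higher} that higher orders do not alter this.

\section{Normal modes}\label{sec:normal}

We next return to the full solution and treat \eqref{action} exactly. Consider a family of static black holes which develops the throat of Section \ref{sec:nh} as $T\to0$. Fix a harmonic for which the four-derivative terms in \eqref{coef} are small throughout the exterior. We show that \emph{if $\nu^2<0$ in the throat, then every member of the family with sufficiently small $T$ has a normalisable mode that grows exponentially in time.}

First we construct a configuration with ${\cal V}<0$. In the exact throat $N\propto e^{\sqrt\sigma\rho}$. Let $\Phi_0$ be the constant eigenvector belonging to the smaller root of \eqref{det}, and take
\be\label{trial}
\Phi=\Phi_0\,e^{-\sqrt\sigma\rho/2}\sin\frac{\pi\sqrt\sigma\rho}{L}\quad\text{for}\quad0\le\sqrt\sigma\rho\le L,
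\ee
with $\Phi=0$ elsewhere. For $\Phi=\Phi_0\,\zeta(\rho)$ the form ${\cal V}$ is a positive multiple of $\int Nd\rho\,(\zeta'^2+m^2\zeta^2)$. For \eqref{trial} it is therefore a positive multiple of
\be
m^2+\frac\sigma4+\frac{\pi^2\sigma}{L^2}=\sigma\left(\nu^2+\frac{\pi^2}{L^2}\right).
\ee
Fix $L>\pi/|\nu|$, which makes this negative. As $T\to0$ the exterior contains an interval of this proper length on which $N'/N$ and the coefficients \eqref{coef} tend uniformly to their throat values. Placing \eqref{trial} on that interval gives ${\cal V}<0$ for all small $T$.

Next we show that a mode results. The only term of ${\cal V}$ that can be negative is $M\phi^2$, and $M>0$ at large $r$ because $E=O(r^{-3})$. Hence ${\cal V}/{\cal T}$ is bounded below, and ${\cal V}$ defines a self-adjoint operator on the Hilbert space with squared norm ${\cal T}$ by the Friedrichs extension. In the coordinate $dz=d\rho/N$ the negative part of ${\cal V}$ is $-\int_{M<0}dz\,N^2|M|\phi^2$. Its weight is supported at bounded $r$ and tends to zero at the horizon $z\to-\infty$. On that region the remaining terms, together with ${\cal T}$, control $\int dz\,[(\partial_z\phi)^2+\phi^2]$. The negative part is thus a relatively compact perturbation, and the negative spectrum is discrete.

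By the first step there is an eigenvalue $-\Gamma^2<0$. Its eigenfunction gives a solution $e^{\Gamma t}\Phi(\rho)$ with $\Gamma>0$. This behaves as $e^{\Gamma(t+z)}$ near the horizon, so it is regular on the future horizon. Finiteness of ${\cal T}$ excludes the source terms $\phi\sim r^0$ and $\Pi\sim r^2$ at the boundary. This proves the statement.

As an example, take the couplings \eqref{susy} with $K=0$, $r_h=1$, $E^2=12$, $\lambda=-1/2000$ and $k=8/3$. Equation \eqref{bg} gives $g_0^2=0.509$ and $\sigma=6.072$, so $\xi\simeq-2.0\times10^{-3}$. Direct substitution gives
\be
Z\simeq1.00533,\quad U\simeq1.01133,\quad G=1.012,\quad M\simeq-3.6662,\quad Y^2\simeq12.159 .
\ee
The left side of \eqref{det} at $m^2=-\sigma/4$ is about $-0.11$, in agreement with the first order value of $P$. This brane has a growing helical mode at low temperature.

\section{Corrections beyond four derivatives}\label{sec:higher}

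The expansion parameter at the horizon of a small black hole is $\lambda/r_h^2=\xi/8u$. For $u\sim|\xi|^{1/2}$ it is small, but its square is of order $|\xi|$. A six-derivative contribution to $\nu^2$ of size $\lambda^2/r_h^4$ would therefore be as large as the terms kept in \eqref{small}. We now show that no such contribution exists.

We regard \eqref{CRT} as the beginning of a classical effective theory of the minimal supergravity multiplet, with higher derivative terms treated perturbatively. We assume the following.
\begin{itemize}
\item There is a single short length $\ell_*=|\lambda|^{1/2}$. Terms of dimension $2n+2$, with $g$ counted as a derivative, have coefficients $O(\ell_*^{2n})$, and the bosonic terms are polynomial in $g^2$.
\item At $g=0$ the theory is a higher derivative ungauged supergravity, obtained from the off-shell formulation.
\end{itemize}
For $k=3$ and $u=0$ the two-derivative roots $x=-1$ and $x=15$ are distinct. Hence $\nu^2$ for the lower root has a regular double expansion in $u$ and $\ell_*^2/r_h^2$.

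\subsection{The ungauged limit}

We claim that $\nu^2=0$ to all orders at $g=0$. The solution AdS$_2\times S^3$ remains a maximally supersymmetric solution in the presence of higher derivative terms \cite{Meessen,BKSS}. The off-shell transformation rules do not depend on the action, so its symmetry algebra is still $psu(1,1|2)\oplus su(2)$.

Suppose that $\nu^2\neq0$ at some order. Then $\nu$ is small and non-zero, so $2\nu\notin\mathbb Z$. Consider the linearised solutions, modulo gauge transformations, that form lowest weight $sl(2)$ modules with weights in $\nu+\frac12\mathbb Z$. The supercharges preserve their span. For a fixed spin of the commuting $su(2)$ there are finitely many such modules, so they are distributed among finitely many irreducible multiplets of $psu(1,1|2)$.

A multiplet whose lowest state has weight $h_0$ and spin $j_0$ can be short only if $h_0=j_0$ or $h_0=-j_0-1$ (see e.g.\ \cite{GQS}). Since $2h_0\notin\mathbb Z$ here, all these multiplets are long. The four raising supercharges form two doublets, so a long multiplet contains $sl(2)$ modules with the following spins:
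\be
\begin{array}{c|ccccc}
\text{weight}&h_0&h_0+\frac12&h_0+1&h_0+\frac32&h_0+2\\[2pt]\hline
\text{spins}&[j_0]&2\,[j_0]\otimes[\frac12]&3\,[j_0]\oplus\big([j_0]\otimes[1]\big)&2\,[j_0]\otimes[\frac12]&[j_0]
\end{array}
\ee

Take the multiplet that contains our mode. If its lowest state is bosonic, it has three bosonic modules of weight $h_0+1$ in the same representation of $SO(4)$. But the graviton has helicities $0,\pm1,\pm2$ and the photon has $0,\pm1$, and the helicity of a harmonic is the difference of its two $su(2)$ spins. Each representation therefore carries at most two bosonic AdS$_2$ fields, and each field supplies at most one module of a given weight. This case is impossible.

If the lowest state is fermionic, the bosonic modules come in identical pairs. Our mode would have a partner with the same weight and the same $SO(4)$ representation. The only other field in that representation has $x\simeq15$, and its weights are close to $\frac52$ and $-\frac32$. This case is impossible too, and so $\nu^2=0$.

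\subsection{Small black holes}

Every term in the double expansion of $\nu^2$ now contains at least one power of $u$. The terms of second and higher order in $\ell_*^2/r_h^2$ are $O(u\,\ell_*^4/r_h^4)=O(\xi^2/u)$. Together with \eqref{small}, this establishes \eqref{intro} for $|\xi|\ll u\ll1$.

Let $a>c$ and put $u=\tau|\xi|^{1/2}$ with $\tau$ fixed. Then
\be
\nu^2=-\frac94|\xi|\left(1-\frac{9\tau^2}{16}\right)+O(|\xi|^{3/2}),\qquad \frac{\ell_*^2}{r_h^2}=\frac{|\xi|^{1/2}}{8\tau}.
\ee
For every $0<\tau<\frac43$ the bound is violated once $|\xi|$ is small enough, while the curvature in cutoff units tends to zero. The violation sets in below the radius
\be
r_c=\frac{2}{\sqrt3\,g}\left(\frac{a-c}{a}\right)^{1/4}\left[1+O(|\xi|^{1/2})\right].
\ee

Let $c>a$ instead. Both leading terms of \eqref{intro} are positive, and they dominate the error when $u$ is below some fixed $u_0$ and $\ell_*/r_h$ is small. It remains to treat $k=3$ with $u\geq u_0$, the other harmonics, and the brane. The polynomial $P_0$ is homogeneous of degree four in $(k,s,\sqrt K)$. On the cone $s^2\ge K$ it vanishes only where $s^2=K$ and $k=3s$ or $k=-s$. The remaining cases stay away from these two rays, because $k$ is an integer with $|k|\ge3$ when $K=1$. By compactness their two-derivative roots satisfy $x_\pm+b\ge C(k^2+s^2)$ with a common constant $C>0$. The corrections shift the roots by $O\big((k^2+s^2)^2\ell_*^2/r_h^2\big)$. They cannot close this gap when the expansion parameter $(k^2+s^2)\ell_*^2/r_h^2$ is sufficiently small.

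We conclude that, \emph{for sufficiently small $\xi\neq0$, some extremal RN-AdS black hole violates the BF bound in a vector harmonic, within the range of the derivative expansion, if and only if $a>c$.}

\section{Dual field theory}\label{sec:dual}

The result can be stated without reference to $r_h$, which depends on the field basis. A small extremal black hole has mass $3\pi r_h^2/4G_N$ at leading order, so its dimension is $\Delta\simeq6au$ by \eqref{dict}. It approaches the BPS relation $\Delta=\frac32Q_R$ as $u\to0$, so its R-charge is $Q_R\simeq4au$. Therefore
\be
\nu^2\simeq\left(\frac{9Q_R}{32a}\right)^2-\frac94\,\frac{a-c}{a},
\ee
and for $a>c$ the bound is violated, at leading order, in the range
\be
a-c\ \ll\ Q_R\ <\ \frac{16}{3}\sqrt{a(a-c)} .
\ee
The mode is a combined R-current and momentum flow on $S^3$, in the representation $(\frac32,\frac12)$ of $SO(4)$ or its mirror image. Since ${\rm Tr}\,R=16(a-c)$ \cite{AFGJ}, the sign of the mixed anomaly decides whether it violates the bound.

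This is a classical statement about the five dimensional effective theory. Known string compactifications also contain Kaluza-Klein and charged fields at the AdS scale. These have their own instabilities and need not respect the single-scale assumption, so we make no claim about the phase diagram of a particular gauge theory.

\section{Conclusion}\label{sec:concl}

The instability found in \cite{GM} with the two Chern-Simons terms survives the supersymmetric completion for $a>c$. For $c>a$ the complete correction moves the lightest helical modes away from the BF bound. Both statements follow from the spectrum \eqref{main}. On the brane the violation needs a small but finite value of $(a-c)/a$. On the sphere an arbitrarily small value suffices, because supersymmetry holds one weight exactly at the bound in the ungauged limit and the cosmological constant lifts it only at second order.

Two limits of the analysis should be stated. The growing mode of Section \ref{sec:normal} was constructed for the action \eqref{action}. With all higher orders included, what we have shown is the violation of the BF bound, which is the standard criterion for an instability \cite{NOP,FLMV,DR}. Also, for $c>a$ we have excluded near horizon violations in the vector sector, but not instabilities supported outside the throat. It would be interesting to settle the latter, and to construct the modulated black holes that should branch off for $a>c$.

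\appendix
\section{Quadratic action for the vector modes}

We evaluate each term of \eqref{action} on \eqref{ansatz}. The frame is $e^m$ together with $e^i=r(\bar e^i+BV^i)$, and the volume form does not depend on $B$. We take $\epsilon_{01}=1$ in two dimensions and $\epsilon^{01ijl}=\epsilon_{ijl}$ in five. Put $H_{mn}=H\epsilon_{mn}$ and $S_{ij}=\nabla_{(i}V_{j)}$, with derivatives of $V$ taken in the metric $\bar e^i\bar e^i$. From $*_3dV=kV$ it follows that
\be
\nabla_{[i}V_{j]}=\tfrac k2\epsilon_{ijl}V_l,\quad \nabla_iS_{ij}=-\tfrac\kappa2V_j,\quad \langle S_{ij}S_{ij}\rangle=\tfrac\kappa2,\quad S_{ij}\epsilon_{jpl}\nabla_pS_{il}=\tfrac k2S_{ij}S_{ij}.
\ee
The torsion-free connection is, exactly,
\be\label{conn}
\begin{gathered}
\omega_{im}=\frac{\nabla_mr}{r}e^i+\frac r2H_{mn}V_ie^n-B_mS_{ij}e^j,\\
\omega_{mn}=\bar\omega_{mn}-\frac r2H_{mn}V_ie^i,\qquad \omega_{ij}=\bar\omega_{ij}-B\,\nabla_{[i}V_{j]} .
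\end{gathered}
\ee
The background sectional curvatures of the planes $(01)$, $(ij)$ and $(mi)$ are $-\sigma$, $\psi$ and $-\chi^m{}_m$ (no sum). The first order curvature components that we need are
\be\label{curv}
\begin{gathered}
R^n{}_{mni}=X_mV_i,\qquad R^j{}_{mji}=\hat X_mV_i,\qquad R_{01ij}=-\tfrac12kH\epsilon_{ijl}V_l,\\
X_m=\frac{\epsilon_{mn}\nabla^n(r^3H)}{2r^2},\qquad \hat X_m=H\epsilon_{mn}\nabla^nr+\frac{\kappa B_m}{2r}.
\end{gathered}
\ee
The Gauss equation for the surfaces of constant $t$ and $\rho$ gives, exactly,
\be\label{gauss}
R^{ij}{}_{ij}=6\psi+B^2S_{ij}S_{ij},\qquad B^2=B_mB^m .
\ee
Below, $[{\cal O}]$ denotes the quadratic part of $r^3\langle{\cal O}\rangle$, up to total derivatives.

\paragraph{Einstein and Gauss-Bonnet terms.}
A variation of $B$ changes these terms by $-2r^4\langle{\cal E}_{mi}V_i\rangle\delta B^m$, where ${\cal E}$ is the corresponding Lovelock tensor. For the Einstein term ${\cal E}_{mi}=(X_m+\hat X_m)V_i$. The Gauss-Bonnet tensor is
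\be
{\cal E}^\mu{}_\nu=-\tfrac18\delta^{\mu\mu_1\mu_2\mu_3\mu_4}_{\nu\nu_1\nu_2\nu_3\nu_4}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}.
\ee
In it, each curvature component of the Einstein tensor is multiplied by four times the sectional curvature of the two unused directions. This gives ${\cal E}_{mi}=4(\psi X_m-\tilde\chi_m{}^n\hat X_n)V_i$. Using $\nabla_m(r^2\psi)=-2r\chi_{mn}\nabla^nr$, the two variations integrate to
\be
[R]=\tfrac12r^5H^2-\tfrac12\kappa r^3B^2,\qquad [{\cal X}]=2\psi r^5H^2+2\kappa r^3\tilde\chi^{mn}B_mB_n .
\ee

\paragraph{Gauge field terms.}
Put $D=(d\phi\wedge B)_{01}$. Since $V^i(dV)_{ij}=0$, the frame components of the field strength are
\be
F_{01}=E-D\,V_iV_i,\qquad F_{mi}=\frac{\partial_m\phi}{r}V_i,\qquad F_{ij}=\frac{k\phi}{r^2}\epsilon_{ijl}V_l .
\ee
To quadratic order $F^4=\frac12(F^2)^2+2E^2F_{ij}F_{ij}$, and $\Omega_F$ corresponds to the form $4A\wedge F\wedge F$. Hence
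\be
\begin{gathered}
{}[F^2]=4r^3ED+2r(\partial\phi)^2+\frac{2k^2\phi^2}{r},\qquad [(F^2)^2]=-4E^2[F^2],\\
[F^4]=-2E^2[F^2]+\frac{4E^2k^2\phi^2}{r},\qquad [\Omega_F]=12Ek\phi^2 .
\end{gathered}
\ee

\paragraph{Horndeski term.}
We use ${\cal H}=\frac14\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}F_{\mu\nu}F^{\alpha\beta}R_{\rho\sigma}{}^{\gamma\delta}$ and sort the terms by the number of factors $F_{01}$. Those with two, one and no such factors are, respectively,
\be
\begin{gathered}
-2F_{01}^2R^{ij}{}_{ij},\qquad 8E\left(\tfrac12F^{ij}R_{ij}{}^{01}-F^{0i}R_{ij}{}^{1j}+F^{1i}R_{ij}{}^{0j}\right),\\
4(\psi g^{mn}-2\tilde\chi^{mn})F_{mi}F_{ni}-2(\sigma+\chi)F_{ij}F_{ij}.
\end{gathered}
\ee
Substituting \eqref{curv} and \eqref{gauss} gives
\be
\begin{split}
[{\cal H}]={}&24r^3\psi ED-\kappa r^3E^2B^2+4rE(k^2\phi H+\kappa D)-8r^2EH\,\nabla r\cdot\nabla\phi\\
&+4r(\psi g^{mn}-2\tilde\chi^{mn})\partial_m\phi\,\partial_n\phi-\frac{4(\sigma+\chi)k^2\phi^2}{r}.
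\end{split}
\ee

\paragraph{Mixed Chern-Simons term.}
The density $\Omega_R$ corresponds to $4A\wedge R^{AB}\wedge R_{AB}$. We first take $r=1$. With $\theta=\omega-\bar\omega$,
\be
R^{AB}\wedge R_{AB}=d\left(2\theta^{AB}\wedge\bar R_{AB}+\theta^{AB}\wedge\bar D\theta_{AB}\right)+O(\theta^3).
\ee
In the term containing the background potential we integrate by parts. The result is $Ee^0\wedge e^1$ times the bracket, so only the restriction of the bracket to constant $t$ and $\rho$ contributes. There $\theta_{ij}=0$, $\theta_{mn}=-\frac12H_{mn}V$ and $\theta_{im}=-B_mS_{ij}\bar e^j$. The first term of the bracket vanishes, and the second averages to $-\frac12kH^2+\frac12k\kappa B^2$.

The other term is $2\phi V\wedge\bar R^{AB}\wedge\bar D\theta_{AB}$, with $\bar R^{01}=-\sigma e^0\wedge e^1$ and $\bar R^{ij}=K\bar e^i\wedge\bar e^j$. By \eqref{conn} it equals $2k(\sigma-K)\phi H$.

The form $R^{AB}\wedge R_{AB}$ is conformally invariant. We may therefore restore $r$ by applying this result to the two dimensional metric $g_{mn}/r^2$, for which $\sigma-K$ is replaced by $r^2(\sigma-\chi-\psi)$. This yields
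\be
[\Omega_R]=-2Ek\left(r^4H^2-\kappa r^2B^2\right)+8kr^2(\sigma-\chi-\psi)\,\phi H .
\ee

Adding these contributions with the couplings of \eqref{action} gives \eqref{L2} and \eqref{coef}.

\end{document}
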